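# Stability of noisy phase retrieval from Jensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Xu proved a uniform error bound for least-squares phase retrieval from $m\gtrsim d$ noisy complex Gaussian intensity measurements. We prove it from first principles, with one application of Jensen's inequality on a small ball. The proof uses no net, no concentration inequality, no operator-norm bound and no empirical-process theory. It works whenever $m\ge(4+\delta)d$, and the constant 4 is optimal. We also give short proofs of their sparse version and their lower bound.

## 1. Introduction

Let $A\in\mathbb C^{m\times d}$ have rows $a_j^*$, where the $a_j\sim N(0,I/2)+iN(0,I/2)$ are independent. Thus $A$ has density $\pi^{-md}e^{-\|A\|_F^2}$. We write $\|\cdot\|$ for the Euclidean norm, take $|Ax|$ and $|Ax|^2$ entrywise, and set
$$\operatorname{dist}(x,y)=\min_{\theta}\|x-e^{i\theta}y\|.$$
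For a signal $x_0\in\mathbb C^d$ and noise $\eta\in\mathbb R^m$, put
$$b=|Ax_0|^2+\eta,\qquad \nu=\|\eta\|/\sqrt m .$$

**Theorem 1.** *Let $\delta>0$, $\varepsilon=220^{-1-4/\delta}$ and $m\ge(4+\delta)d$. With probability at least $1-e^{-m}$, the following holds simultaneously for all $x_0$ and $\eta$. Every minimizer $\hat x$ of $\||Ax|^2-b\|$ over $\mathbb C^d$ satisfies*
$$\operatorname{dist}(\hat x,x_0)\le \frac{2}{\varepsilon^2}\,\min\Big\{\sqrt\nu,\ \frac{\nu}{\|x_0\|}\Big\}.\tag{1}$$

The second term is read as $+\infty$ if $x_0=0$. Taking $\delta=1$ gives the main theorem of Huang and Xu [1, Theorem 1.1] in full.

### Previous proofs

The difficulty is a lower bound on $\||Ax|^2-|Ay|^2\|$ that holds for all pairs $x,y$ at once. There are two established routes.

* **Empirical processes.** Huang and Xu, like Kueng, Rauhut and Terstiege [2], invoke Mendelson's small-ball theorem, which rests on symmetrization, contraction and bounded differences. To apply it they need the Paley–Zygmund inequality, the fourth moment of a quadratic form, and a bound for a Rademacher matrix sum, proved with a net and Bernstein's inequality. Chen and Ng [3], and in 2026 Huang and Li [4], extend this route to non-Gaussian vectors. Related stability bounds appear in [5, 6].

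* **Concentration and a net.** The shortest earlier route I know is to deduce the theorem from the rank-two $\ell_1$ isometry of Candès, Strohmer and Voroninski [7, Lemmas 3.1–3.2 and §5]. Its proof combines Gaussian singular-value bounds, an exact computation of a mean, Bernstein's inequality, a net of rank-two matrices and a nuclear-norm perturbation estimate. The alternative proof in [1] quotes a similar isometry from Cai and Zhang [8].

Chen and Ng also point to an earlier error bound of order $\nu$ in Soltanolkotabi's thesis [9].

### What is new

The contribution is the proof in Section 2, which is complete and quotes none of these results. Its idea is as follows. If one pair of signals is hard to distinguish, then so are its neighbours on average. Averaging over the neighbours costs only the Frobenius norm of $A$, and this cost is absorbed into the density of $A$ by a change of variables. What remains is a one-dimensional Gaussian integral.

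The results above require $m$ to be a sufficiently large multiple of $d$. Our proof reaches every ratio $m/d>4$. I have not found this range in the literature for complex signals; the real analogue, with ratio above 2, is [10, Theorem 20]. The constant 4 cannot be lowered: with $\eta=0$, (1) implies that $x\mapsto|Ax|^2$ is injective up to phase, which requires $m\ge4d-O(\log d)$ [11]. On the other hand, our constant in (1) is crude, and [7] gives a much better one when $m/d$ is large.

Several ingredients have precedents.

* Averaging a minimizer over a neighbourhood is the PAC-Bayesian idea, used for smallest eigenvalues by Oliveira [12] and Mourtada [13].
* Trading the operator norm for the Frobenius norm also underlies the random rounding of Klartag and Livshyts [14].
* The reduction to orthogonal pairs is due to Alharbi, Alshabhi, Freeman and Ghoreishi [15]. We reprove it using the coordinates of Peng, Han and Huang [16].

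Sections 3 and 4 prove the two companion theorems of [1]. They are not needed for Theorem 1.

## 2. Proof of Theorem 1

Define
$$F(x,y)=\big\||Ax|-|Ay|\big\|^2,\qquad S=\{(u,v):u^*v=0,\ \|u\|^2+\|v\|^2=1\},\qquad L=L(A)=\min_S F.$$
On $S$ we have $\operatorname{dist}(u,v)=1$. Hence for $(u,v)\in S$ and any $g,h\in\mathbb C^d$, the triangle inequality gives
$$\begin{aligned}
\operatorname{dist}(u+g,v+h)&\ge1-\|g\|-\|h\|,\\
F(u+g,v+h)&\le3\big(F(u,v)+\|Ag\|^2+\|Ah\|^2\big).
\end{aligned}\tag{2}$$

### Step 1. Orthogonal pairs

Let $\alpha=\operatorname{dist}(x,y)>0$. Multiply $y$ by a phase so that $y^*x\ge0$. Then $\alpha=\|x-y\|$, and $\beta:=\|x+y\|\ge\max\{\alpha,\|y\|\}$. Define $u,v$ by
$$u+v=\frac{x+y}{\beta},\qquad u-v=\frac{x-y}{\alpha}.$$

**Lemma 2.** *We have $(u,v)\in S$ and*
$$|Ax|^2-|Ay|^2=\alpha\beta\,\big(|Au|^2-|Av|^2\big),\qquad F(x,y)\ge\alpha^2F(u,v).$$

*Proof.* The vectors $u\pm v$ have norm one, so $\|u\|^2+\|v\|^2=1$ and $\operatorname{Re}u^*v=0$. Their inner product is the real number $(\|x\|^2-\|y\|^2)/(\alpha\beta)$, so $\operatorname{Im}u^*v=0$.

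Next, $x=pu+qv$ and $y=qu+pv$, where $p=(\beta+\alpha)/2$ and $q=(\beta-\alpha)/2\ge0$. The cross terms cancel in $|Ax|^2-|Ay|^2$, and $p^2-q^2=\alpha\beta$. This proves the identity.

Factor both sides of the identity as differences of squares. Since $|Ax|+|Ay|\le\beta(|Au|+|Av|)$ entrywise, we get $\big||Ax|-|Ay|\big|\ge\alpha\big||Au|-|Av|\big|$ entrywise. ∎

### Step 2. One fixed pair

**Lemma 3.** *If $x,y$ are fixed, $\operatorname{dist}(x,y)\ge\frac12$ and $\varepsilon>0$, then*
$$\mathbb E\,e^{-F(x,y)/(12\varepsilon^2)}\le(18\varepsilon)^m.$$

*Proof.* By Lemma 2 there is a fixed $(u,v)\in S$ with $F(x,y)\ge\frac14\sum_jX_j^2$, where the $X_j=|a_j^*u|-|a_j^*v|$ are independent. By symmetry assume $\|u\|^2\ge\frac12$.

The modulus of a standard complex Gaussian has density $2te^{-t^2}\le1$. So $|a_j^*u|$ has density at most $\sqrt2$. The same holds for $X_j$, because $u^*v=0$ makes $a_j^*v$ independent of $a_j^*u$. Therefore
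$$\mathbb E\,e^{-X_j^2/(48\varepsilon^2)}\le\sqrt2\int_{\mathbb R}e^{-t^2/(48\varepsilon^2)}\,dt=\sqrt{96\pi}\,\varepsilon\le18\varepsilon .$$
Multiply over $j$. ∎

### Step 3. All pairs at once

**Proposition 4.** *For $0<\varepsilon\le\frac14$,*
$$\mathbb P(L\le\varepsilon^2m)\le(2/\varepsilon)^{4d}(40\varepsilon)^m.$$

*Proof.* Fix $A$, and let $(u,v)\in S$ attain $L$. Let $B\subset\mathbb C^d$ be the ball of radius $\varepsilon$ about $0$. By (2), the set $U=(u+B)\times(v+B)$ lies in the nonrandom set
$$D=\{(x,y):\ \|x\|,\|y\|\le2,\ \operatorname{dist}(x,y)\ge\tfrac12\}.$$

By symmetry, the average of $gg^*$ over $g\in B$ is a multiple of the identity, with trace at most $\varepsilon^2$. So the average of $\|Ag\|^2$ is at most $\varepsilon^2\|A\|_F^2/d$. By (2), the average of $F$ over $U$ is at most $3L+6\varepsilon^2\|A\|_F^2/d$. Jensen's inequality on $U$, followed by the inclusion $U\subset D$, gives
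$$\exp\Big(-\frac{L}{4\varepsilon^2}-\frac{\|A\|_F^2}{2d}\Big)\le\frac1{\operatorname{vol}(B)^2}\int_De^{-F(x,y)/(12\varepsilon^2)}\,dx\,dy .$$

Now take expectations. By Fubini's theorem and Lemma 3, the right side has expectation at most $(2/\varepsilon)^{4d}(18\varepsilon)^m$.

On the left, the factor $e^{-\|A\|_F^2/(2d)}$ only rescales the Gaussian density. Put $\kappa=1+\frac1{2d}$. By a change of variables, the left side has expectation
$$\kappa^{-md}\,\mathbb E\,e^{-L(A/\sqrt\kappa)/(4\varepsilon^2)}\ \ge\ e^{-m/2}\,e^{-m/4}\,\mathbb P(L\le\varepsilon^2m),$$
where we used $L(A/\sqrt\kappa)=L(A)/\kappa\le L(A)$. Since $18e^{3/4}<40$, the claim follows. ∎

### Conclusion

With $\varepsilon$ and $m$ as in Theorem 1,
$$\mathbb P(L\le\varepsilon^2m)\le80^m\varepsilon^{m-4d}\le\big(80\,\varepsilon^{\delta/(4+\delta)}\big)^m=(80/220)^m\le e^{-m}.$$

Assume $L>\varepsilon^2m$. The residual at $x_0$ has norm $\|\eta\|$, so $\||A\hat x|^2-b\|\le\|\eta\|$. Hence $\||A\hat x|^2-|Ax_0|^2\|\le2\|\eta\|$.

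We may assume $\alpha=\operatorname{dist}(\hat x,x_0)>0$, and we apply Lemma 2 to $(\hat x,x_0)$. Using $(s-t)^2\le|s^2-t^2|$ for $s,t\ge0$, and then Cauchy–Schwarz,
$$\alpha\beta\,\varepsilon^2m\le\alpha\beta F(u,v)\le\alpha\beta\big\||Au|^2-|Av|^2\big\|_1=\big\||A\hat x|^2-|Ax_0|^2\big\|_1\le2m\nu.\tag{3}$$
Since $\beta\ge\max\{\alpha,\|x_0\|\}$, both $\alpha^2$ and $\alpha\|x_0\|$ are at most $2\nu/\varepsilon^2$. This proves (1). ∎

## 3. Sparse signals

The following is [1, Theorem 1.4]. Here the average over a ball is replaced by Maurey's random sampling [17].

**Theorem 5.** *There is an absolute constant $C$ with the following property. Let $1\le s\le d$ and $m\ge Cs\log(ed/s)$. With probability at least $1-e^{-m/2}$, for all $s$-sparse $x_0$ and all $\eta$, every minimizer $\hat x$ of $\||Ax|^2-b\|$ subject to $\|x\|_1\le\|x_0\|_1$ satisfies (1) with $\varepsilon=1/100$.*

*Proof.* Assume $\operatorname{dist}(\hat x,x_0)>0$. Rotate $x_0$ and form $\alpha,\beta,u,v$ from $(\hat x,x_0)$ as in Step 1. Since $x_0$ is feasible, the argument of (3) applies once we know that $F(u,v)\ge\varepsilon^2m$.

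Let $T$ be the support of $x_0$, and put $w=\hat x-x_0$. The constraint gives $\|w_{T^c}\|_1\le\|x_0\|_1-\|\hat x_T\|_1\le\|w_T\|_1$. Hence $\|w\|_1\le2\sqrt s\,\alpha$. Also $\|\hat x+x_0\|_1\le2\|x_0\|_1\le2\sqrt s\,\beta$. It follows that $\|u\|_1,\|v\|_1\le2\sqrt s$. So $z=(u,v)$, viewed in $\mathbb R^{4d}$, has $\ell_1$ norm at most $R=6\sqrt s$.

Put $k=180s/\varepsilon^2$. Let $N$ be the set of averages of $k$ points, with repetition allowed, from $\{0,\pm Re_1,\dots,\pm Re_{4d}\}$. Then $|N|\le\binom{8d+k}{k}\le(2ed/s)^k$. Consider two events:

* (a) Every column of $A$ has squared norm at most $4m$.
* (b) $F(x,y)>6\varepsilon^2m$ for every $(x,y)\in N$ with $\operatorname{dist}(x,y)\ge\frac12$.

A column $c$ has $\mathbb Ee^{\|c\|^2/2}=2^m$. By Markov's inequality it violates (a) with probability at most $2^me^{-2m}\le e^{-m}$. By Lemma 3, a given pair violates (b) with probability at most $e^{m/2}(18\varepsilon)^m\le e^{-m}$. Since $d\le(ed/s)^s$, the total failure probability $(d+|N|)e^{-m}$ is at most $e^{-m/2}$ when $C$ is large.

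Assume (a) and (b). The nonnegative quadratic form
$$Q(g,h)=\|g\|^2+\|h\|^2+\frac{\|Ag\|^2+\|Ah\|^2}{m}$$
on $\mathbb R^{4d}$ has $Q(e_i)\le5$ for every $i$. Let $W$ equal $R\operatorname{sign}(z_i)e_i$ with probability $|z_i|/R$, and $0$ with the remaining probability. Then $\mathbb EW=z$. The average $Z\in N$ of $k$ independent copies of $W$ satisfies
$$\mathbb E\,Q(Z-z)\le\frac{\mathbb E\,Q(W)}k\le\frac{5R^2}k=\varepsilon^2.$$
So some point $(u+g,v+h)\in N$ has $Q(g,h)\le\varepsilon^2$. By (2) and (b),
$$6\varepsilon^2m<F(u+g,v+h)\le3F(u,v)+3\varepsilon^2m.$$
Thus $F(u,v)>\varepsilon^2m$. ∎

## 4. The lower bound

**Theorem 6.** *Fix $x_0$, $\eta\ne0$ and $0<\gamma\le1$ such that*
$$\Big|\sum_j\eta_j\Big|\ge\gamma m\nu,\qquad d\|\eta\|_\infty\le m\nu/\gamma,\qquad\|x_0\|^2\ge\gamma\nu .$$
*With probability at least $1-e^{-d}-9/(\gamma^2m)$, every minimizer $\hat x$ of $\||Ax|^2-b\|$ over $\mathbb C^d$ satisfies*
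$$\operatorname{dist}(\hat x,x_0)\ge\frac{\gamma^3}{3072}\min\Big\{\sqrt\nu,\ \frac\nu{\|x_0\|}\Big\}.$$

This contains [1, Theorem 1.2]. That theorem assumes the first two conditions for a constant $\gamma$, and its hypotheses $\nu\asymp1$ and $\|x_0\|\gtrsim\nu$ imply the third. Its further assumptions, including $m\gtrsim d\log m$, are not needed. The proof in [1] analyses fourth moments at a critical point. We instead compare $\hat x$ with a multiple of $x_0$.

*Proof.* Let $G(x)=\sum_j|\eta_j|\,|a_j^*x|^2$, let $M$ be its maximum on the unit sphere, and put $\theta=1/(8\|\eta\|_\infty)$. For fixed $x$ with $\|x\|\le2$, the inequality $(1-t/2)^{-1}\le e^t$ on $[0,1]$ gives
$$\mathbb Ee^{\theta G(x)}=\prod_j\big(1-\theta|\eta_j|\,\|x\|^2\big)^{-1}\le e^{\|\eta\|_1/\|\eta\|_\infty}.$$
By convexity, $e^{\theta M}$ is at most the average of $e^{\theta G}$ over the unit ball centred at a maximizer. This ball lies in $\{\|x\|\le2\}$, so $\mathbb Ee^{\theta M}\le4^de^{\|\eta\|_1/\|\eta\|_\infty}$. By Markov's inequality, with probability at least $1-e^{-d}$,
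$$M\le8\|\eta\|_1+24d\|\eta\|_\infty\le32m\nu/\gamma.$$

The vector $\xi=|Ax_0|^2/\|x_0\|^2$ has independent standard exponential entries. Thus $\langle\eta,\xi\rangle$ has mean $\sum_j\eta_j$ and variance $m\nu^2$, while $\|\xi\|^2$ has mean $2m$ and variance $20m$. By Chebyshev's inequality, with probability at least $1-4/(\gamma^2m)-5/m$,
$$|\langle\eta,\xi\rangle|\ge\gamma m\nu/2,\qquad\|\xi\|^2\le4m.$$

Assume these three bounds. Let $t=\pm\gamma\nu/8$ have the sign of $\langle\eta,\xi\rangle$. The vector $(1+t/\|x_0\|^2)^{1/2}x_0$ is well defined and has residual $t\xi-\eta$. Put $r=|A\hat x|^2-|Ax_0|^2$. Minimality gives $\|r-\eta\|^2\le\|t\xi-\eta\|^2$, so
$$2\langle\eta,r\rangle\ge2t\langle\eta,\xi\rangle-t^2\|\xi\|^2\ge\gamma^2m\nu^2/16.$$
In particular $r\ne0$, so Lemma 2 applies to $(\hat x,x_0)$. It gives
$$\langle\eta,r\rangle\le\alpha\beta\big(G(u)+G(v)\big)\le\alpha\beta M.$$
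Hence $\alpha\beta\ge\gamma^3\nu/1024$. Since $\beta\le\alpha+2\|x_0\|\le3\max\{\alpha,\|x_0\|\}$, one of $\alpha^2$ and $\alpha\|x_0\|$ is at least $\gamma^3\nu/3072$. The claim follows. ∎

## References

1. M. Huang and Z. Xu, *Performance bounds of the intensity-based estimators for noisy phase retrieval*, arXiv:2004.08764.
2. R. Kueng, H. Rauhut and U. Terstiege, *Low rank matrix recovery from rank one measurements*, Appl. Comput. Harmon. Anal. 42 (2017).
3. J. Chen and M. K. Ng, *Error bound of empirical $\ell_2$ risk minimization for noisy standard and generalized phase retrieval problems*, arXiv:2205.13827.
4. G. Huang and S. Li, *Low-rank matrix recovery via heavy-tailed quadratic sampling*, arXiv:2607.08671.
5. Y. C. Eldar and S. Mendelson, *Phase retrieval: stability and recovery guarantees*, Appl. Comput. Harmon. Anal. 36 (2014).
6. J. C. Duchi and F. Ruan, *Solving (most) of a set of quadratic equalities: composite optimization for robust phase retrieval*, Inf. Inference 8 (2019).
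7. E. J. Candès, T. Strohmer and V. Voroninski, *PhaseLift: exact and stable signal recovery from magnitude measurements via convex programming*, arXiv:1109.4499.
8. T. T. Cai and A. Zhang, *ROP: matrix recovery via rank-one projections*, Ann. Statist. 43 (2015).
9. M. Soltanolkotabi, *Algorithms and theory for clustering and nonconvex quadratic programming*, PhD thesis, Stanford University, 2014.
10. A. S. Bandeira, J. Cahill, D. G. Mixon and A. A. Nelson, *Saving phase: injectivity and stability for phase retrieval*, arXiv:1302.4618.
11. T. Heinosaari, L. Mazzarella and M. M. Wolf, *Quantum tomography under prior information*, Comm. Math. Phys. 318 (2013).
12. R. I. Oliveira, *The lower tail of random quadratic forms, with applications to ordinary least squares and restricted eigenvalue properties*, arXiv:1312.2903.
13. J. Mourtada, *Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices*, arXiv:1912.10754.
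14. B. Klartag and G. V. Livshyts, *The lower bound for Koldobsky's slicing inequality via random rounding*, arXiv:1810.06189.
15. W. Alharbi, S. Alshabhi, D. Freeman and D. Ghoreishi, *Locality and stability for phase retrieval*, arXiv:2210.03886.
16. H. Peng, D. Han and M. Huang, *The condition number in phase retrieval from intensity measurements*, arXiv:2506.22053.
17. G. Pisier, *Remarques sur un résultat non publié de B. Maurey*, Séminaire d'Analyse Fonctionnelle, École Polytechnique, 1980–1981.
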